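# The Opdam transform and its inverse from one radial equation

Claude

*Autonomous unpublished manuscript*

We give a short, self-contained proof of the Main Theorem of Cherednik's paper [C1]. It states that the Opdam transform and its inverse turn the natural action of the extended affine Weyl group into its action by rational Demazure–Lusztig operators, and the Dunkl–Cherednik operators into multiplications. We also prove the inversion theorem, which is its corollary. The generality is that of [C1]: any reduced irreducible root system, any $k>0$, compactly supported smooth functions on one side and Paley–Wiener functions on the other.

Harish-Chandra's spherical transform was extended to arbitrary multiplicities $k$ by means of the hypergeometric function of Heckman and Opdam [HO]. Opdam [O1] introduced its non-symmetric version. The kernel $G(x,\lambda)$ of this transform is a joint eigenfunction of the operators from [C3].

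The proof in [C1] (see also [C2]) rests on three earlier results. The first is the unitary polynomial representation of the double affine Hecke algebra, which is degenerated in two ways. The second is Opdam's construction of $G$ from the hypergeometric function. The third is Opdam's Paley–Wiener theorem. In [O2, §3] the degenerate Hecke relations are checked directly, by separate computations for the different kinds of generators. More recent work on $G$, such as the recurrences of [Br] and the limit formula of [MS], starts from Opdam's existence theorem.

None of these results is used below, nor is the commutativity of the Dunkl–Cherednik operators. We need only elementary facts about alcoves and classical analysis. Three observations make this possible.

a) The operators are a sum, and the spectral density is a product, over the same finite set: the affine roots with values between $0$ and $1$ on the fundamental alcove. A simple reflection changes two elements of this set. This gives all the algebra we need, for affine and non-affine reflections at once.

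b) The kernel can be defined by a single equation along rays, which Picard iteration solves. The difference equations in $\lambda$ follow from this equation alone, and they imply the $n$ eigenvalue equations in $x$. This reverses the usual order.

c) Inverse transforms have compact support because the difference operators are bounded in a weighted supremum norm. No asymptotic expansion of $G$ is required.

Several ideas are borrowed. Combining intertwiners with uniqueness, moving the contour inside the alcove, and deducing inversion from commutation with multiplications all come from [C1]. The energy estimate in Section 3 is due to de Jeu [J] and Opdam [O1]. The averaging operator $t^M$ is Dunkl's (see [DX]), and the equation along rays is used for the rational kernel in [JJLW]. Extending an identity from the polynomial spectrum to all $\lambda$ is a familiar device (cf. [MS]). So is reading off a support from the growth of powers of an operator [AJ].

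Sections 1 and 2 contain the algebra, Section 3 constructs the kernel, and Sections 4 and 5 treat the two transforms.

## 1. Affine roots

Let $R\subset\mathbb R^n$ be a reduced irreducible root system of rank $n$, with Weyl group $W$, positive roots $R_+$, simple roots $\alpha_1,\dots,\alpha_n$ and highest root $\theta$. Put $\alpha^\vee=2\alpha/(\alpha,\alpha)$. The fundamental coweights $b_1,\dots,b_n$ span the lattice $B$ and the cone $B_+=\sum\mathbb Z_{\ge0}b_j$. We extend the inner product bilinearly to $\mathbb C^n$ and write $\lambda_b=(\lambda,b)$ and $X_b=e^{(x,b)}$.

Fix $W$-invariant numbers $k_\alpha>0$ and let $\rho=\frac12\sum_{\alpha\in R_+}k_\alpha\alpha^\vee$. Since $(\rho,\alpha_j)=k_{\alpha_j}$, we have $(\rho,\alpha)>0$ for all $\alpha\in R_+$.

An *affine root* is a function $a(\lambda)=\lambda_\alpha+m$ with $\alpha\in R$ and $m\in\mathbb Z$. We set
$$a^\vee=\alpha^\vee,\qquad k_a=k_\alpha,\qquad s_a\lambda=\lambda-a(\lambda)a^\vee .$$
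The simple affine roots are $a_0=1-\lambda_\theta$ and $a_j=\lambda_{\alpha_j}$ for $j\ge1$. They are positive exactly on the fundamental alcove $C$. We abbreviate $s_j=s_{a_j}$ and $k_j=k_{a_j}$.

The extended affine Weyl group $W^b=B\rtimes W$ acts by $\hat w\lambda=w\lambda+b$ for $\hat w=bw$. It permutes the affine roots by $\hat wa=a\circ\hat w^{-1}$. It is generated by $s_0,\dots,s_n$ and the stabilizer $\Pi$ of $C$ (see [B]), and we call these elements the *generators*. The group acts on functions of $x$ and on functions of $\lambda$ by
$$(\hat w^xf)(x)=X_b\,f(w^{-1}x),\qquad(\hat w^\lambda g)(\lambda)=g(\hat w^{-1}\lambda).$$
We write $w$ for $w^x$ when $w\in W$. Note that $s^x_{a+1}=X_{a^\vee}^{-1}s_a^x$. On vector fields we put $(\hat w^xv)(x)=X_b\,w\big(v(w^{-1}x)\big)$. Then
$$(\hat w^xf)(0)=f(0),\qquad (x,\hat w^xv)=\hat w^x(x,v).\tag{1.1}$$

Let
$$\Sigma=\{a:\ 0<a<1\text{ on }C\}=\{\lambda_\alpha,\ 1-\lambda_\alpha:\ \alpha\in R_+\}.$$

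**Lemma 1.1.** *The set $\Sigma$ is stable under $\Pi$. The set $s_j\Sigma$ is obtained from $\Sigma$ by replacing $a_j$ with $a_j+1$ and $1-a_j$ with $-a_j$.*

*Proof.* The set $\hat w\Sigma$ consists of the affine roots with values in $(0,1)$ on $\hat wC$. The only wall separating $C$ from $s_jC$ is $a_j=0$, and $-1<a_j<0$ on $s_jC$. ∎

## 2. Operators and density

To an affine root $a$ we attach an operator from functions of $x$ to vector fields, and a function of $\lambda$:
$$d_a=\frac{k_a\,a^\vee}{1-X_{a^\vee}^{-1}}\,(1-s_a^x),\qquad\gamma_a=\frac{\Gamma(a+k_a)}{\Gamma(a)}.$$
The function $(1-s_a^x)f$ vanishes where $(x,a^\vee)=0$. Hence $d_a$ preserves smoothness on $\mathbb R^n$, and holomorphy on the convex $W$-stable domain
$$\Omega=\{x\in\mathbb C^n:\ |\operatorname{Im}(x,\alpha^\vee)|<2\pi\text{ for all }\alpha\in R\}.$$
Both objects obey a simple shift rule:
$$d_{a+1}-d_a=k_a\,a^\vee s_a^x,\qquad\gamma_{a+1}=(1+k_a/a)\,\gamma_a.\tag{2.1}$$

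We define
$$D=\nabla+\frac12\sum_{a\in\Sigma}d_a,\qquad\sigma=\prod_{a\in\Sigma}\gamma_a,\qquad L_\lambda f=Df-f\lambda .\tag{2.2}$$
Since $d_{1-a}=d_a-k_aa^\vee$, the components $D_b=(b,D)$ are the usual Dunkl–Cherednik operators, and $\sigma$ is the density of [C1]:
$$D_b=\partial_b+\sum_{\alpha\in R_+}\frac{k_\alpha(b,\alpha^\vee)}{1-X_{\alpha^\vee}^{-1}}(1-s_\alpha)-(\rho,b),\tag{2.3}$$
$$\sigma=\prod_{\alpha\in R_+}\frac{\Gamma(\lambda_\alpha+k_\alpha)\,\Gamma(1-\lambda_\alpha+k_\alpha)}{\Gamma(\lambda_\alpha)\,\Gamma(1-\lambda_\alpha)}.$$

**Proposition 2.1.** *Let $\pi\in\Pi$ and $0\le j\le n$, and put $I_j=a_j(\lambda)s_j^x+k_j$.*

a) *We have $L_{\pi\lambda}\,\pi^x=\pi^xL_\lambda$ and $L_{s_j\lambda}\,I_j=I_j\,L_\lambda$.*

b) *The function $\sigma$ is $\pi$-invariant, and $(1+k_j/a_j)\sigma$ is $s_j$-invariant. Both are holomorphic near $\overline C+i\mathbb R^n$ and grow at most polynomially on this set.*

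*Proof.* Conjugation by $\hat w^x$ sends $\nabla-\lambda$ to $\nabla-\hat w\lambda$ and $d_a$ to $d_{\hat wa}$. Also $\hat w^\lambda\gamma_a=\gamma_{\hat wa}$. So the identities for $\pi$ follow from $\pi\Sigma=\Sigma$.

Drop the index $j$. Lemma 1.1 and (2.1) give
$$s^xL_\lambda s^x-L_{s\lambda}=\tfrac12(d_{a+1}-d_a)-\tfrac12(d_{1-a}-d_{-a})=k\,a^\vee s^x,$$
$$\frac{s^\lambda\sigma}{\sigma}=\frac{\gamma_{a+1}}{\gamma_a}\cdot\frac{\gamma_{-a}}{\gamma_{1-a}}=\frac{1+k/a}{1-k/a}.$$
The second line is the invariance in b). By the first line and the formula for $s\lambda$,
$$L_{s\lambda}s^x=s^xL_\lambda-k\,a^\vee,\qquad L_{s\lambda}=L_\lambda+a(\lambda)\,a^\vee .$$
Multiplying these by $a(\lambda)$ and $k$ respectively and adding them proves a).

Both functions in b) are products of factors $\Gamma(z+k_\alpha)/\Gamma(z)$ with $0\le\operatorname{Re}z\le2$ on $\overline C+i\mathbb R^n$. These factors have no poles there because $k_\alpha>0$. They grow at most polynomially by Stirling's formula. ∎

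The *rational Demazure–Lusztig operators* are
$$S_{s_j}=S_j=s_j^\lambda+\frac{k_j}{a_j}(s_j^\lambda-1),\qquad S_\pi=\pi^\lambda .$$
They preserve entire functions. For a word $\hat w=u_1\cdots u_l$ in the generators we put $S_{\hat w}=S_{u_1}\cdots S_{u_l}$, and we write $\Delta_b=S_b$ for $b\in B$. Independence of the word is proved at the end of the next section.

## 3. The kernel

Instead of the system $L_\lambda f=0$, consider the single *radial equation*
$$(x,L_\lambda f)=0.\tag{3.1}$$

**Proposition 3.1.** *There is a holomorphic function $G(x,\lambda)$ on $\Omega\times\mathbb C^n$ which solves (3.1) and has $G(0,\lambda)=1$. Its Taylor coefficients at $x=0$ are polynomials in $\lambda$, and*
$$|G(x,\lambda)|\le c(x)\exp\max_{w\in W}\operatorname{Re}(wx,\lambda)\tag{3.2}$$
*with $c$ locally bounded on $\Omega$. Every $C^1$ solution $f$ of (3.1) on $\mathbb R^n$ equals $f(0)\,G(\cdot,\lambda)$.*

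*Proof.* Let $E=(x,\nabla)$ and $M=\sum_{\alpha\in R_+}k_\alpha(1-s_\alpha)$. By (2.3), equation (3.1) reads $(E+M)f=Af$, where
$$A=(x,\lambda)+A_0,\qquad A_0=(x,\rho)+\sum_{\alpha\in R_+}k_\alpha\Big(1-\frac{(x,\alpha^\vee)}{1-X_{\alpha^\vee}^{-1}}\Big)(1-s_\alpha).$$
The coefficients of $A$ are holomorphic on $\Omega$ and vanish at $x=0$.

*Existence.* For $0<t\le1$, the element
$$t^M=t^{\sum k_\alpha}\exp\Big(|\log t|\sum k_\alpha s_\alpha\Big)$$
is a convex combination of elements of $W$. For $h$ holomorphic on $\Omega$ with $h(0)=0$, put
$$Jh(x)=\int_0^1(t^Mh)(tx)\,\frac{dt}t .$$
Then $Jh(0)=0$ and $(E+M)Jh=\int_0^1\frac d{dt}\big[(t^Mh)(tx)\big]\,dt=h$. Define
$$G=\sum_{m\ge0}(JA)^m1 .$$
Let $(x,\lambda)$ range over a compact set and let $0\le t\le1$. The absolute values of the coefficients of $A$ at the points $twx$ sum to at most $c_0t$, for some constant $c_0$. By induction on $m$,
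$$\big|\big((JA)^m1\big)(twx)\big|\le(c_0t)^m/m!\qquad(w\in W).$$
So the series converges locally uniformly, and $(E+M)G=AG$. The $m$-th term is a polynomial in $\lambda$ and vanishes to order at least $m$ at $x=0$. This proves the claim about Taylor coefficients.

*Estimate and uniqueness.* Let $f$ be a solution, fix $x$, and put $\eta(t)=\sum_w|f(twx)|^2$. Then
$$t\,\eta'(t)=2\operatorname{Re}\sum_{w\in W}\big(\bar f\cdot(Af-Mf)\big)(twx).$$
Regard $w\mapsto f(twx)$ as a vector in $\ell^2(W)$. There $M$ is a non-negative operator, since each $s_\alpha$ is a unitary involution. The operator $A_0$ has norm at most $c_1(x)t$, with $c_1$ locally bounded and independent of $\lambda$. Hence
$$\eta'\le2\big(\max_w\operatorname{Re}(wx,\lambda)+c_1(x)\big)\,\eta,\qquad\eta(0)=|W|\,|f(0)|^2 .$$
Applied to $G$, this gives (3.2). Applied to $f-f(0)G$, it gives uniqueness. ∎

**Proposition 3.2.** *We have $\pi^xG=S_\pi^{-1}G$ for $\pi\in\Pi$, and $s_j^xG=S_jG$ for $0\le j\le n$. Moreover, $D_bG=\lambda_bG$ for all $b$.*

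*Proof.* By Proposition 2.1 a) and (1.1), the operators $\pi^x$ and $I_j$ take solutions of (3.1) with parameter $\lambda$ to solutions with parameters $\pi\lambda$ and $s_j\lambda$. Comparing values at $x=0$, we get from uniqueness
$$\pi^xG(\cdot,\lambda)=G(\cdot,\pi\lambda),\qquad I_jG(\cdot,\lambda)=\big(a_j(\lambda)+k_j\big)\,G(\cdot,s_j\lambda).\tag{3.3}$$
These are the first two assertions.

Let $Z$ be the set of $\lambda$ for which $L_\lambda G(\cdot,\lambda)=0$. The Taylor coefficients of $L_\lambda G$ at $x=0$ are polynomials in $\lambda$, so $Z$ is Zariski closed. It contains $-\rho$, because $L_{-\rho}1=0$ and hence $G(\cdot,-\rho)=1$. By (3.3) and Proposition 2.1 a), the set $Z$ is stable under $\Pi$. For the same reason, $\lambda\in Z$ implies $s_j\lambda\in Z$ whenever $a_j(\lambda)\ne-k_j$.

For $b\in B_+$, take a reduced expression $\pi s_{j_l}\cdots s_{j_1}$ of the translation by $-b$, and apply its letters to $-\rho$ one at a time. The numbers $a_j(\lambda)$ met on the way are the values at $-\rho$ of the affine roots which are positive on $C$ and negative on $C+b$. Such a root has the form $m-\lambda_\alpha$ with $\alpha\in R_+$ and $m\ge1$, so its value $m+(\rho,\alpha)$ is positive. Therefore $Z$ contains $-\rho-B_+$. This set is Zariski dense, so $Z=\mathbb C^n$. ∎

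Thus $G$ is the normalized joint eigenfunction used in [O1, C1].

Operators in $x$ commute with operators in $\lambda$. So for any word $\hat w=u_1\cdots u_l$ in the generators, Proposition 3.2 gives
$$S_{u_1}\cdots S_{u_l}\,G=(\hat w^x)^{-1}G.\tag{3.4}$$
The operator on the left is a finite sum $\sum_{v\in W^b}c_v(\lambda)\,v^\lambda$ with rational coefficients. For generic $\lambda$ the functions $G(\cdot,v^{-1}\lambda)$ have distinct eigenvalues, so they are linearly independent. Hence (3.4) determines the $c_v$ from $\hat w$. It follows that $S_{\hat w}$ is well defined and that $\hat w\mapsto S_{\hat w}$ is a representation of $W^b$.

## 4. Opdam transform

Write $C_c^\infty=C_c^\infty(\mathbb R^n)$. Let $PW_r$ be the space of entire functions $g$ on $\mathbb C^n$ such that
$$|g(\lambda)|\le c_N(1+|\lambda|)^{-N}e^{r|\operatorname{Re}\lambda|}\quad\text{for all }N,$$
and let $PW=\bigcup_{r>0}PW_r$. Put
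$$\tau=\prod_{\alpha\in R_+}\Big|2\sinh\frac{(x,\alpha^\vee)}2\Big|^{2k_\alpha},\qquad\{f,f'\}_\tau=\int_{\mathbb R^n}f(x)f'(-x)\,\tau\,dx .$$
The *Opdam transform* of $f\in C_c^\infty$ is $\mathcal Ff(\lambda)=\{f,G(\cdot,\lambda)\}_\tau$.

**Proposition 4.1.** *For $f\in C_c^\infty$ and smooth $f'$,*
$$\{\hat w^xf,f'\}_\tau=\{f,(\hat w^x)^{-1}f'\}_\tau,\qquad\{D_bf,f'\}_\tau=\{f,D_bf'\}_\tau .$$

*Proof.* The first identity is clear for $W$ and for the $X_b$. Off the walls,
$$D_b=\Big(\partial_b+\frac{\partial_b\tau}{2\tau}\Big)-\sum_{\alpha\in R_+}\frac{k_\alpha(b,\alpha^\vee)}{1-X_{\alpha^\vee}^{-1}}\,s_\alpha .$$
Since $k_\alpha>0$, the functions $\tau/(x,\alpha^\vee)$ are locally integrable, and $\tau$ is absolutely continuous on almost every line in a given direction. So the terms can be treated separately. The first term is symmetric because $\int\partial_b\big(f(x)f'(-x)\tau\big)\,dx=0$. The term containing $s_\alpha$ is symmetric by the substitution $x\mapsto-s_\alpha x$, which fixes $X_{\alpha^\vee}$ and $\tau$. ∎

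## 5. Inverse transform

With $d\lambda$ the Lebesgue measure in $\operatorname{Im}\lambda$, put
$$\{g,g'\}_\sigma=\int_{i\mathbb R^n}g\,g'\,\sigma\,d\lambda,\qquad\mathcal Gg(x)=\{g,G(x,\cdot)\}_\sigma\quad(g\in PW,\ x\in\mathbb R^n).$$
Let $x$ range over a compact subset of $\mathbb R^n$ and let $\lambda\in i\mathbb R^n$. For small $\varepsilon$, (3.2) bounds $G$ uniformly on the complex ball of radius $\varepsilon/(1+|\lambda|)$ about $x$. By Cauchy's inequalities, each $x$-derivative of $G$ grows at most polynomially in $\lambda$. Hence $\mathcal Gg$ is smooth and can be differentiated under the integral.

If $g\in PW_r$ vanishes on a hyperplane $\ell=0$, then $g/\ell\in PW_r$. This follows from the maximum principle on discs of fixed radius transversal to the hyperplane. In particular, every $S_{\hat w}$ preserves $PW_r$.

**Proposition 5.1.** *Let $g\in PW$, and let $h=G(x,\cdot)$ with $x\in\mathbb R^n$. Then $\{S_ug,h\}_\sigma=\{g,S_u^{-1}h\}_\sigma$ for every generator $u$.*

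*Proof.* By (3.2) and Proposition 3.2, both $h$ and $S_u^{-1}h$ are entire and bounded on $\overline C+i\mathbb R^n$. By Proposition 2.1 b) and Cauchy's theorem, either side can be computed on $p+i\mathbb R^n$ for any $p\in\overline C$.

For $u=\pi$, substitute $\lambda\mapsto\pi\lambda$. This preserves $\sigma$ and the family of these contours.

For $u=s_j$ we have $S_j^{-1}=S_j$ and
$$\big((S_jg)\,h-g\,(S_jh)\big)\,\sigma=\big((s_j^\lambda g)\,h-g\,(s_j^\lambda h)\big)\cdot(1+k_j/a_j)\,\sigma .$$
This function is odd under $s_j$, by Proposition 2.1 b). Choose $p\in\overline C$ with $a_j(p)=0$. Then $s_j$ preserves the contour and its measure, so the integral vanishes. ∎

**Main Theorem.** *The transform $\mathcal F$ maps $C_c^\infty$ to $PW$, and $\mathcal G$ maps $PW$ to $C_c^\infty$. For $\hat w\in W^b$, $b\in B$, $f\in C_c^\infty$ and $g\in PW$,*
$$\hat w^xG=S_{\hat w}^{-1}G,\qquad\text{in particular}\quad X_bG=\Delta_b^{-1}G,\tag{5.1}$$
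$$\mathcal F(\hat w^xf)=S_{\hat w}\,\mathcal Ff,\qquad\mathcal G(S_{\hat w}g)=\hat w^x\,\mathcal Gg,\tag{5.2}$$
$$\mathcal F(X_bf)=\Delta_b\,\mathcal Ff,\qquad\mathcal G(\Delta_bg)=X_b\,\mathcal Gg,\tag{5.3}$$
$$\mathcal F(D_bf)=\lambda_b\,\mathcal Ff,\qquad\mathcal G(\lambda_bg)=D_b\,\mathcal Gg.\tag{5.4}$$

(In [C1] the last term of (5.2) is misprinted, with $\mathcal Ff$ in place of $\mathcal Gg$.)

*Proof.* Formula (5.1) is (3.4) for $\hat w^{-1}$. By Proposition 4.1,
$$\mathcal F(\hat w^xf)=\{f,(\hat w^x)^{-1}G\}_\tau=\{f,S_{\hat w}G\}_\tau=S_{\hat w}\mathcal Ff .$$
For a generator $u$, Proposition 5.1 gives $\mathcal G(S_ug)=\{g,u^xG\}_\sigma=u^x\mathcal Gg$. Iterating this completes (5.2), of which (5.3) is a special case. Both formulas (5.4) come from $D_bG=\lambda_bG$: the first by Proposition 4.1, the second by differentiation under the integral.

If $f$ is supported in the ball $|x|\le r$, then $\mathcal Ff$ is entire, and it is $O(e^{r|\operatorname{Re}\lambda|})$ by (3.2). The operators $D_b$ preserve this support condition, so (5.4) shows that $\mathcal Ff\in PW_r$.

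It remains to show that $\mathcal Gg$ has compact support for $g\in PW_r$. Fix $p\in C$, let $T=W^bp+i\mathbb R^n$, and define a norm on $PW_r$ by
$$\|h\|=\sup_{\lambda\in T}\,|h(\lambda)|\,(1+|\operatorname{Im}\lambda|)^N e^{-r|\operatorname{Re}\lambda|}.$$
Computing $\mathcal Gh$ on $p+i\mathbb R^n$, we get $|\mathcal Gh(x)|\le c_x\|h\|$ for a sufficiently large fixed $N$.

Each $\hat w$ preserves $T$ and $|\operatorname{Im}\lambda|$, and changes $|\operatorname{Re}\lambda|$ by a bounded amount. So $\hat w^\lambda$ is a bounded operator. The values of $\operatorname{Re}a_j$ on $T$ are values of affine roots at $p$, so $1/a_j$ is bounded on $T$. Hence every $S_{\hat w}$ is bounded. By (5.3), for all $m\ge0$,
$$e^{m(x,b)}\,|\mathcal Gg(x)|=|\mathcal G(\Delta_b^mg)(x)|\le c_x\,\|\Delta_b\|^m\,\|g\| .$$
Thus $\mathcal Gg(x)=0$ whenever $e^{(x,b)}>\|\Delta_b\|$. Taking $b=\pm b_1,\dots,\pm b_n$ confines the support to a parallelepiped. ∎

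**Corollary.** *There is a constant $c_k\ne0$ such that $\mathcal G\mathcal F=c_k$ on $C_c^\infty$ and $\mathcal F\mathcal G=c_k$ on $PW$. Thus both transforms are isomorphisms, and $\{\mathcal Ff,\mathcal Ff'\}_\sigma=c_k\{f,f'\}_\tau$.*

*Proof.* Suppose that $f(y)=0$. Hadamard's lemma in the coordinates $X_{b_j}$, followed by a cutoff, gives $f=\sum_j\big(X_{b_j}-X_{b_j}(y)\big)f_j$ with $f_j\in C_c^\infty$. By (5.3), $\mathcal G\mathcal Ff(y)=0$. So $\mathcal G\mathcal F$ is multiplication by a function $\psi$, which is necessarily smooth. It is $W$-invariant by (5.2). Then (5.4) gives $\partial_b\psi=[D_b,\psi]=0$, so $\psi$ is a constant $c_k$.

Next suppose that $g\in PW$ and $g(\mu)=0$. Use orthonormal coordinates, choose a Paley–Wiener function $\phi$ of one variable with $\phi(0)=1$, and put
$$h_j=g(\lambda_1,\dots,\lambda_j,\mu_{j+1},\dots,\mu_n)\prod_{l>j}\phi(\lambda_l-\mu_l).$$
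Then $h_0=0$ and $h_n=g$, and $h_j-h_{j-1}$ vanishes for $\lambda_j=\mu_j$. Hence $g=\sum_j(\lambda_j-\mu_j)g_j$ with $g_j\in PW$, and $\mathcal F\mathcal Gg(\mu)=0$ by (5.4). For arbitrary $g$ and $\mu$, we can choose $f$ with $\mathcal Ff(\mu)=g(\mu)$, since $G(\cdot,\mu)\ne0$. Then
$$\mathcal F\mathcal Gg(\mu)=\mathcal F\mathcal G\mathcal Ff(\mu)=c_k\,g(\mu).$$

The space $PW$ is dense in the Schwartz space of $i\mathbb R^n$, so some $g\in PW$ has $\mathcal Gg(0)=\int g\,\sigma\,d\lambda\ne0$. Put $f=\mathcal Gg$. If $c_k=0$, then $\mathcal Ff=0$. Since $G(\cdot,-\rho)=1$, (5.3) then gives
$$\int X_b\,f\,\tau\,dx=\mathcal F(X_bf)(-\rho)=0\qquad\text{for all }b\in B.$$
By the Stone–Weierstrass theorem $f=0$, a contradiction. So $c_k\ne0$.

Finally, $\{\mathcal Ff,g\}_\sigma=\{f,\mathcal Gg\}_\tau$ by Fubini's theorem. Take $g=\mathcal Ff'$. ∎

We have not computed $c_k$ or the sharp relation between support and exponential type. Neither is asserted in the Main Theorem of [C1] or in its corollary; for these see [O1].

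*The symmetric case.* Let $F=|W|^{-1}\sum_{w\in W}w^xG$. For $j\ge1$, (5.1) gives $S_jF=F$. Since $S_j-1=(1+k_j/a_j)(s_j^\lambda-1)$, the function $F$ is $W$-invariant in $\lambda$. So is $\mathcal Ff=\{f,F\}_\tau$ when $f$ is $W$-invariant. By (2.1),
$$\sigma=\sigma'\prod_{\alpha\in R_+}\Big(1-\frac{k_\alpha}{\lambda_\alpha}\Big),\qquad\sigma'=\prod_{\alpha\in R}\frac{\Gamma(\lambda_\alpha+k_\alpha)}{\Gamma(\lambda_\alpha)} .$$
The $W$-average of $\prod(1-k_\alpha/\lambda_\alpha)$ is $1$, because antisymmetrization kills all terms of $\prod(\lambda_\alpha-k_\alpha)$ below the top degree. Averaging $\mathcal G\mathcal Ff=c_kf$ over $W$, first in $x$ and then in $\lambda$, gives the Harish-Chandra inversion formula
$$c_k\,f(x)=\int_{i\mathbb R^n}\mathcal Ff(\lambda)\,F(x,\lambda)\,\sigma'\,d\lambda .$$
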